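\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hn}{\mathcal H^{n}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dint}{\displaystyle\int}

\begin{document}
\title[The Szeg\H{o}--Weinberger inequality without symmetry]{The Szeg\H{o}--Weinberger inequality without symmetry in Gauss space and for radial log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open, possibly unbounded, subset of $\R^N$ and let $\mu_1(\Omega)$ be its first nontrivial Neumann eigenvalue for the Hermite operator. We prove that, among all sets of given Gaussian measure, $\mu_1$ is maximized by the ball centered at the origin, and by no other set. This was known only among sets symmetric about the origin. More generally, the centered ball is a maximizer for every rotationally invariant log-concave measure. In Gauss space it also maximizes the harmonic mean of the first $N$ nontrivial eigenvalues, and both inequalities hold with a remainder term of optimal order.
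\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain of $\R^N$ ($N\ge2$), equipped with the Gaussian measure
\[
d\gamma_N=(2\pi)^{-N/2}e^{-|x|^2/2}\,dx ,
\]
and consider the Neumann problem for the Hermite operator
\begin{equation}\label{problem}
\begin{cases}
-\Delta u+x\cdot Du=\mu u&\text{in }\Omega,\\[1mm]
\dfrac{\partial u}{\partial\nu}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
$\nu$ being the outer normal. For convex domains the optimal lower bound for the first nontrivial eigenvalue is $\mu_1(\Omega)\ge1$ (see \cite{AN} and \cite{BCHT}), and the cases of equality are known (see \cite{BCKT,BJ}).

The optimal upper bound, in terms of $\gamma_N(\Omega)$, is the Gaussian analogue of the theorem of Szeg\H{o} \cite{Sz} and Weinberger \cite{W}. Half-spaces, which solve the Gaussian isoperimetric and Faber--Krahn problems, have $\mu_1=1$ and are not the answer. In \cite{CdB} Chiacchio and di Blasio proved that the ball centered at the origin is optimal among domains such that $\Omega=-\Omega$. The problem without this restriction has remained open; see the concluding remarks of \cite{C}. In this paper we solve it, and we show that the only relevant properties of $\gamma_N$ are rotational invariance and log-concavity.

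Let $V:[0,+\infty)\to\R\cup\{+\infty\}$ be convex and nondecreasing, with $L=\sup\{r:V(r)<+\infty\}\in(0,+\infty]$, and set
\begin{equation}\label{measure}
dm=e^{-V(|x|)}\,dx .
\end{equation}
Every radial log-concave density has this form. We write $B_r(a)$ for the open ball of center $a$ and radius $r$, and $B_r=B_r(0)$. Given an open set $\Omega\subset B_L$ of finite measure $m$, let $H^1(\Omega,dm)$ be the space of those $\psi\in W^{1,1}_{\rm loc}(\Omega)$ for which $\psi$ and $|D\psi|$ are in $L^2(\Omega,dm)$. For $k\ge1$ we put
\begin{equation}\label{minmax}
\mu_k(\Omega)=\inf_{S}\ \max_{\psi\in S\setminus\{0\}}\frac{\dint_\Omega|D\psi|^2dm}{\dint_\Omega\psi^2dm},
\end{equation}
where $S$ runs over the $k$-dimensional subspaces of $\{\psi\in H^1(\Omega,dm):\int_\Omega\psi\,dm=0\}$. When $H^1(\Omega,dm)$ embeds compactly in $L^2(\Omega,dm)$, these are the Neumann eigenvalues of $-e^{V}\mathrm{div}(e^{-V}Du)$, hence those of \eqref{problem} if $m=\gamma_N$. We shall need neither compactness nor any regularity of $\Omega$. If $0<m(\Omega)<m(\R^N)$, we denote by $\Omega^\sharp$ the ball centered at the origin such that $m(\Omega^\sharp)=m(\Omega)$.

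\begin{theorem}\label{main}
Let $m$ be as in \eqref{measure} and let $\Omega\subset B_L$ be an open set with $0<m(\Omega)<m(\R^N)$. Then
\begin{equation}\label{sw}
\mu_1(\Omega)\le\mu_1(\Omega^\sharp).
\end{equation}
If equality holds then, up to a null set, $\Omega$ is either $\Omega^\sharp$ or a ball on which the density is constant. If the density is not constant on $\Omega^\sharp$, then
\begin{equation}\label{qsw}
\mu_1(\Omega^\sharp)-\mu_1(\Omega)\ge c\,m(\Omega\sd\Omega^\sharp)^2,
\end{equation}
where $c>0$ depends only on $N$, $V$ and $m(\Omega)$.
\end{theorem}

Equivalently, among all sets of given measure the centered ball has the smallest Poincar\'e--Wirtinger constant. In Gauss space we can replace $\mu_1$ by the harmonic mean of $\mu_1,\dots,\mu_N$. We agree that $1/0=+\infty$.

\begin{theorem}\label{harm}
Let $m=\gamma_N$ and let $\Omega\subset\R^N$ be an open set with $0<\gamma_N(\Omega)<1$. Then $\mu_1(\Omega^\sharp)=\dots=\mu_N(\Omega^\sharp)$ and
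\begin{equation}\label{ab}
\sum_{k=1}^N\frac1{\mu_k(\Omega)}\ge\frac N{\mu_1(\Omega^\sharp)}+c\,\gamma_N(\Omega\sd\Omega^\sharp)^2,
\end{equation}
where $c>0$ depends only on $N$ and $\gamma_N(\Omega)$. For this measure the exponent $2$ cannot be lowered, either in \eqref{qsw} or in \eqref{ab}.
\end{theorem}

Our starting point is Weinberger's family of trial functions $G(|x-a|)(x_i-a_i)/|x-a|$, where the point $a$ is chosen so that they have mean value zero on $\Omega$. For symmetric sets one takes $a=0$. In general $a\ne0$, and the density is not radial with respect to $a$. We prove that this displacement can only improve the estimate. For a general $V$ the integrand in Weinberger's argument need not be a monotone function of $|x-a|$, so it is not enough to know that a ball loses measure when it is moved away from the origin. The main new ingredient is an inequality which compares this loss of measure with the corresponding change of weighted perimeter (Theorem \ref{t-balls}). For Theorem \ref{harm} we treat the $N$ trial functions together, following He, Li and Tang \cite{HLT}; the new point there is to control the displacement for each trial function separately (Theorem \ref{t-dir}).

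The convexity of $V$ cannot be omitted in Theorem \ref{main}. Take the radially nonincreasing density $1+\varepsilon^{-N}\chi_{B_\varepsilon}$, for which $m(B_1)=2|B_1|$. Points have zero capacity, so there are cut-off functions equal to $1$ on $B_\varepsilon$ and to $0$ outside $B_{\sqrt\varepsilon}$ whose energy tends to zero with $\varepsilon$. Their variance does not, hence $\mu_1(B_1)\to0$. On the other hand, a ball with the same measure placed far from the origin has an eigenvalue independent of $\varepsilon$. For the density $e^{|x|^2}$ it is shown in \cite{BCdB} that the symmetry of $\Omega$ cannot be dispensed with.

For Lebesgue measure, the inequality for the harmonic mean was conjectured by Ashbaugh and Benguria \cite{AB}. It was proved with $N-1$ terms in \cite{XW} and in full in \cite{HLT}; see \cite{YZ} for space forms. Euclidean stability estimates are given in \cite{BP} for $\mu_1$ and in \cite{LW} for the sum of reciprocals. In Gauss space the inequalities with $N-1$ and $N$ terms are due to Gao and Wang \cite{GW} and to Chiacchio \cite{C}, respectively. Sun, Wang and Zhu \cite{SWZ} extended the latter to smooth convex potentials such that $V'(r)/r$ is nondecreasing, and to space forms. Like \cite{CdB}, the papers \cite{GW,C,SWZ} all assume that $\Omega$ is symmetric about the origin. We do not know whether the inequality for the harmonic mean holds for every measure \eqref{measure}. For a general account of extremal eigenvalue problems see \cite{H}.

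\section{Proof of Theorem \ref{main}}

From now on $n=N-1$, $\rho=e^{-V}$, and $V'$ is the right derivative of $V$. For $a\in\R^N$ and $r>0$ set
\[
P(B_r(a))=\int_{\partial B_r(a)}\rho(|x|)\,d\Hn,\qquad \delta_a(r)=m(B_r)-m(B_r(a)).
\]
The function $\delta_a$ is locally Lipschitz and $\delta_a'(r)=P(B_r)-P(B_r(a))$ for almost every $r$; this holds for every $r$ if $\rho$ is continuous. The sets $B_r\setminus B_r(a)$ and $B_r(a)\setminus B_r$ have the same Lebesgue measure and $\rho$ is nonincreasing, so
\begin{equation}\label{anderson}
\delta_a(r)\ge\int_{B_r(a)\setminus B_r}\big(\rho(r)-\rho(|x|)\big)\,dx\ge0 .
\end{equation}
This is the simplest case of Anderson's inequality \cite{An}.

We proceed in three steps. First we prove a differential inequality for $\delta_a$, which is purely geometric. Then we study the eigenfunctions of the centered ball. Finally we combine the two to estimate the translated trial functions.

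\begin{theorem}\label{t-balls}
For every $a\in\R^N$ and $0<r<L$,
\begin{equation}\label{balls}
P(B_r)-P(B_r(a))\ge\min\Big\{\frac n{2r},\ \frac nr-V'(r)\Big\}\,\big(m(B_r)-m(B_r(a))\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t-balls}]
We may assume $a=|a|e_1\neq0$. Fix the radius $r_0\in(0,L)$ at which \eqref{balls} is to be proved, and put $\lambda=V'(r_0)$. There are two cases, according to whether or not $V$ is affine beyond $r_0$.

Assume first that $V(s)=V(r_0)+\lambda(s-r_0)$ for all $s\ge r_0$. Then $0\le V'\le\lambda$ on $[0,+\infty)$ and $\rho$ is Lipschitz. For $r,t>0$ the divergence theorem gives
\[
\frac{\partial}{\partial t}\,m(B_r(te_1))=r^n\int_{\Sph^n}\rho(|r\theta+te_1|)\,\theta_1\,d\theta .
\]
We pair $\theta$ with $-\theta$ and integrate in $t$. With $s_\pm=|r\theta\pm te_1|$ we obtain
\begin{equation}\label{pair}
e^{\lambda r}r^{-n}\delta_a(r)=\int_0^{|a|}\int_{\Sph^n\cap\{\theta_1>0\}}e^{\lambda r}\big(\rho(s_-)-\rho(s_+)\big)\,\theta_1\,d\theta\,dt .
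\end{equation}
Fix $t>0$ and $\theta$ with $0<\theta_1<1$. Then $0<s_-<s_+$, and the derivatives $c_\pm=\partial s_\pm/\partial r=(r\pm t\theta_1)/s_\pm$ satisfy
\[
c_+>0,\qquad 1-c_\pm^2=\frac{t^2(1-\theta_1^2)}{s_\pm^2}.
\]
Hence $|c_-|\le c_+\le1$. Since $V'$ is nonnegative and nondecreasing, $V'(s_-)c_-\le V'(s_+)c_+\le\lambda$. Moreover $\rho(s_-)\ge\rho(s_+)$. Therefore, for almost every $r$,
\begin{multline*}
\frac\partial{\partial r}\Big[e^{\lambda r}\big(\rho(s_-)-\rho(s_+)\big)\Big]\\
=e^{\lambda r}\Big[\big(\lambda-V'(s_-)c_-\big)\rho(s_-)-\big(\lambda-V'(s_+)c_+\big)\rho(s_+)\Big]\ge0 .
\end{multline*}
Thus the left-hand side of \eqref{pair}, which is of class $C^1$, is nondecreasing in $r$. This means that
\begin{equation}\label{affine}
P(B_{r_0})-P(B_{r_0}(a))\ge\Big(\frac n{r_0}-\lambda\Big)\delta_a(r_0),
\end{equation}
and \eqref{balls} follows because $\delta_a\ge0$.

For a general $V$, let $\tilde V$ be equal to $V$ on $[0,r_0]$ and to $V(r_0)+\lambda(s-r_0)$ for $s\ge r_0$. We mark with a tilde the corresponding quantities. By convexity the bounded function $f=\tilde\rho-\rho$ is nonnegative, and it vanishes on $[0,r_0]$. Writing $B=B_{r_0}(a)$, we have
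\begin{align*}
P(B_{r_0})-P(B)&=\tilde P(B_{r_0})-\tilde P(B)+\int_{\partial B}f(|x|)\,d\Hn,\\
\delta_a(r_0)&=\tilde\delta_a(r_0)+\int_Bf(|x|)\,dx .
\end{align*}
Inequality \eqref{affine} holds for $\tilde V$, and both summands in the last line are nonnegative. So it is enough to prove that
\begin{equation}\label{outer}
\int_{\partial B}f(|x|)\,d\Hn\ge\frac n{2r_0}\int_Bf(|x|)\,dx .
\end{equation}
The vector field $X=x_1x-|x|^2e_1$ satisfies $X\cdot x=0$ and $\mathrm{div}X=nx_1$. Hence $\mathrm{div}(f(|x|)X)=nx_1f(|x|)$ whenever $f(|x|)$ is smooth, and then
\[
n\int_Bx_1f(|x|)\,dx=\frac{|a|}{r_0}\int_{\partial B}\big(|x|^2-x_1^2\big)f(|x|)\,d\Hn .
\]
Both sides are integrals of $f$ against finite signed measures on $[0,+\infty)$, so the identity extends to every bounded Borel function $f$. On $\partial B$ we have $|x|^2-x_1^2\le r_0^2$. At the points of $B$ where $f(|x|)\ne0$ we have $|x-a|<r_0<|x|$, hence $x_1>|a|/2$. This proves \eqref{outer}.
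\end{proof}

We turn to the ball $\Omega^\sharp=B_R$. Note that $0<R<L$, so $V$ is Lipschitz on $[0,R]$. Set
\[
\sigma(r)=r^n\rho(r),\qquad b(r)=\frac nr-V'(r),
\]
so that $\sigma'=b\sigma$ almost everywhere, and let
\begin{equation}\label{tau}
\tau=\min_{g\not\equiv0}\frac{\dint_0^R\Big(g'^2+\frac n{r^2}g^2\Big)\sigma\,dr}{\dint_0^Rg^2\sigma\,dr}
\end{equation}
be the lowest Neumann eigenvalue of $B_R$ having an eigenfunction of the form $g(|x|)x_1/|x|$. A minimizer $G$ can be chosen positive on $(0,R]$, and it solves
\begin{equation}\label{ode}
(\sigma G')'=\Big(\frac n{r^2}-\tau\Big)\sigma G\quad\text{in }(0,R),\qquad G(0)=G'(R)=0 .
\end{equation}
Since the drift is bounded, eigenfunctions are of class $C^1$ by elliptic regularity. Thus $G\in C^1([0,R])$ and, by \eqref{ode}, $G'$ is locally Lipschitz on $(0,R]$ with $G''=O(1/r)$.

The first two parts of the next lemma are known for smooth potentials (see \cite{CdB,SWZ}). The third one is what allows us to use Theorem \ref{t-balls}.

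\begin{lemma}\label{l-ball}
The following properties hold.
\begin{itemize}
\item[(i)] $\tau>n/R^2$ and $G'>0$ in $(0,R)$.
\item[(ii)] $\mu_1(B_R)=\dots=\mu_N(B_R)=\tau$.
\item[(iii)] For $0<r<R$ we have $\big(\frac n2-rV'(r)\big)_+\,r^2G'(r)^2\le\frac n2G(r)^2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l-ball}]
(i) The function $\sigma G'$ vanishes at $0$ and at $R$. By \eqref{ode}, the decreasing function $n/r^2-\tau$ must therefore change sign in $(0,R)$. So $\tau>n/R^2$, and $\sigma G'$ first increases and then decreases strictly.

(ii) We separate variables. Spherical harmonics of degree one give the eigenvalue $\tau$ with $N$ independent eigenfunctions, and no smaller one. Those of higher degree give larger eigenvalues. It remains to consider a radial eigenfunction $\varphi$ with eigenvalue $\kappa>0$. The function $g=\varphi'$ satisfies $\sigma g=-\kappa\int_0^r\sigma\varphi$. Hence $g$ is Lipschitz, $g(0)=g(R)=0$ and $g'+bg=-\kappa\varphi$. Integrating the term $(g^2)'b\sigma$ by parts we find
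\begin{align*}
\kappa\int_0^Rg^2\sigma\,dr&=\kappa^2\int_0^R\varphi^2\sigma\,dr=\int_0^R(g'+bg)^2\sigma\,dr\\
&=\int_0^R\Big(g'^2+\frac n{r^2}g^2\Big)\sigma\,dr+\int_{(0,R)}g^2\sigma\,dV' .
\end{align*}
The Stieltjes measure $dV'$ is nonnegative, so $\kappa\ge\tau$ by \eqref{tau}. For the Gaussian measure $dV'=dr$ and $\kappa>\tau$; in that case the multiplicity of $\tau$ is exactly $N$.

(iii) Fix $r_0\in(0,R)$ such that $v=r_0V'(r_0)<n/2$, and let $q=n/(n-v)\ge1$. The function $W=\sigma\,(r^qG'-qr^{q-1}G)$ vanishes at $0$ and, by \eqref{ode},
\[
W'=\sigma G\,r^{q-2}\big[n-\tau r^2-q(q-1)-q(n-rV')\big].
\]
For $r\le r_0$ we have $rV'(r)\le v$, hence $q(n-rV')\ge n$ and $W'\le0$. Thus $0\le r_0G'(r_0)\le qG(r_0)$. The claim follows, since
\[
\Big(\frac n2-v\Big)q^2=\frac n2\cdot\frac{n^2-2nv}{(n-v)^2}\le\frac n2 .\qedhere
\]
\end{proof}

We can now prove \eqref{sw}. Extend $G$ by setting $G(r)=G(R)$ for $r>R$, and let $F(x)=G(|x|)x/|x|$, which is bounded and Lipschitz. The vector field $Y(a)=\int_\Omega F(x-a)\,dm$ is continuous and, by dominated convergence,
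\[
Y(a)\cdot\frac a{|a|}\to-G(R)\,m(\Omega)<0\qquad\text{as }|a|\to+\infty .
\]
As in \cite{W}, Brouwer's theorem provides a point $a$ such that
\begin{equation}\label{center}
\int_\Omega F(x-a)\,dm=0 .
\end{equation}
The components of $F(x-a)$ are then admissible in \eqref{minmax}. Adding the $N$ resulting inequalities we get
\begin{equation}\label{trial}
\big(\mu_1(\Omega)-\tau\big)\,T\le\int_\Omega h(|x-a|)\,dm ,
\end{equation}
where
\[
T=\int_\Omega G(|x-a|)^2dm,\qquad h=G'^2+\Big(\frac n{r^2}-\tau\Big)G^2 .
\]
The function $H=h-h(R)$ can be written as
\[
H(r)=G'(r)^2+n\Big(\frac1{r^2}-\frac1{R^2}\Big)G(r)^2+\Big(\tau-\frac n{R^2}\Big)\big(G(R)^2-G(r)^2\big).
\]
By Lemma \ref{l-ball}(i), $H$ is positive for $r<R$ and negative for $r>R$, and
\begin{equation}\label{Hlow}
|H(r)|\ge c\min\{1,|r-R|\}.
\end{equation}
Here and below $c$ denotes positive constants depending only on $N$, $V$ and $R$, once the normalization $G(R)=1$ is fixed. Since $\int_{B_R}h(|x|)\,dm=0$ and $m(\Omega)=m(B_R)$, we have
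\begin{equation}\label{split}
\begin{aligned}
\int_\Omega h(|x-a|)\,dm&=\int_\Omega H(|x-a|)\,dm-\int_{B_R}H(|x|)\,dm\\
&=-\int_{\Omega\sd B_R(a)}|H(|x-a|)|\,dm-\int_0^RH\,\delta_a'\,dr .
\end{aligned}
\end{equation}

The last integral accounts for the displacement of the center. By \eqref{ode}, $(n/r^2-\tau)G=G''+bG'$ in $(0,R)$, so that
\[
H'=2(G'^2)'+2bG'^2-\frac{2n}{r^3}G^2 .
\]
We integrate by parts twice. No boundary terms appear, because $H(R)=G'(R)=0$, while near the origin $H$ and $G'$ are bounded and $\delta_a(r)=O(r^N)$. We obtain
\[
\int_0^RH\,\delta_a'\,dr=-\int_0^RH'\delta_a\,dr=2\int_0^R\Big[G'^2\,(\delta_a'-b\,\delta_a)+\frac n{r^3}G^2\delta_a\Big]dr .
\]
Theorem \ref{t-balls} and Lemma \ref{l-ball}(iii) give, almost everywhere in $(0,R)$,
\[
G'^2\,(\delta_a'-b\,\delta_a)\ge-\Big(\frac n2-rV'\Big)_+\frac{G'^2\delta_a}{r}\ge-\frac n{2r^3}G^2\delta_a .
\]
Inserting this in \eqref{split} and \eqref{trial}, we arrive at
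\begin{equation}\label{deficit}
\big(\tau-\mu_1(\Omega)\big)\,T\ge\int_{\Omega\sd B_R(a)}|H(|x-a|)|\,dm+n\int_0^R\frac{G^2\delta_a}{r^3}\,dr .
\end{equation}
The right-hand side is nonnegative and $\tau=\mu_1(B_R)$, so \eqref{sw} is proved.

If equality holds in \eqref{sw}, then \eqref{deficit} gives $m(\Omega\sd B_R(a))=0$ and $\delta_a(R)=0$. If $a=0$ we are done. Otherwise \eqref{anderson} shows that $\rho(|x|)=\rho(R)$ almost everywhere in $B_R(a)\setminus B_R$. Being convex and nondecreasing, $V$ is then constant on $[0,R+|a|)$, and the density is constant on $B_R(a)$.

It remains to prove \eqref{qsw}. We use the following elementary fact, in the spirit of \cite{BP}. Let $\omega$ be either $m$ or Lebesgue measure. If $0<r\le R$, $y\in\R^N$ and $\omega(E)\le2\omega(B_R)$, then
\begin{equation}\label{shell}
\int_E\min\big\{1,\big||x-y|-r\big|\big\}\,d\omega\ge c\,\omega(E)^2 .
\end{equation}
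Indeed, $\omega$ has bounded density, so for $\varepsilon\le1$ the shell $\{||x-y|-r|<\varepsilon\}$ has measure at most $C\varepsilon$, and we may take $C\ge\omega(B_R)$. For $\varepsilon=\omega(E)/(2C)$ at least half of the measure of $E$ lies outside this shell, which gives \eqref{shell}.

By \eqref{Hlow} and \eqref{shell}, the first term on the right of \eqref{deficit} is at least $c\,m(\Omega\sd B_R(a))^2$. If the density is not constant on $B_R$, there is $r_1\in(0,R)$ with $V'(r_1)>0$. Then $\rho(r)-\rho(s)\ge c\min\{1,s-r\}$ for $r_1\le r\le R$ and $s\ge r$. Also, by scaling,
\[
|B_r(a)\setminus B_r|=\Big(\frac rR\Big)^N|B_R(Ra/r)\setminus B_R|\ge\Big(\frac{r_1}R\Big)^N|B_R(a)\setminus B_R| .
\]
Hence \eqref{anderson} and \eqref{shell} yield
\begin{equation}\label{dlow}
\delta_a(r)\ge c\,m\big(B_R(a)\sd B_R\big)^2\qquad\text{for }r_1\le r\le R .
\end{equation}
This bounds the second term in \eqref{deficit} from below. Since $T\le G(R)^2m(\Omega)$ and
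\begin{equation}\label{triangle}
m(\Omega\sd B_R)\le m\big(\Omega\sd B_R(a)\big)+m\big(B_R(a)\sd B_R\big),
\end{equation}
inequality \eqref{qsw} follows. \qed

\section{Proof of Theorem \ref{harm}}

In this section $m=\gamma_N$, so $V'(r)=r$, and we keep the notation of Section 2. For $x=r\theta$ with $\theta\in\Sph^n$, and for $\xi\in\R^N$, define
\[
\alpha(r)=G'(r)^2,\qquad\beta(r)=\Big(\frac1{r^2}-\frac1{R^2}\Big)G(r)^2,
\]
\[
Q_\xi(x)=\alpha(r)(\theta\cdot\xi)^2+\beta(r)\big(|\xi|^2-(\theta\cdot\xi)^2\big).
\]
Then $Q_\xi\ge0$ in $B_R$ and $Q_\xi\le0$ outside $B_R$. For $|\xi|=1$ a direct computation gives
\begin{equation}\label{energy}
|D(F\cdot\xi)|^2=Q_\xi+\frac1{R^2}\big(|F|^2-(F\cdot\xi)^2\big).
\end{equation}
We first show that a displacement of the center does not increase the integral of the positive part of $Q_\xi$, whatever the direction $\xi$. We then deduce \eqref{ab}.

\begin{theorem}\label{t-dir}
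Let $T_0=\int_{B_R}G(|x|)^2d\gamma_N$. For every $a\in\R^N$ and every unit vector $\xi$,
\begin{equation}\label{dir}
\int_{B_R(a)}Q_\xi(x-a)\,d\gamma_N\le\int_{B_R}Q_\xi(x)\,d\gamma_N=\Big(\tau-\frac n{R^2}\Big)\frac{T_0}N .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t-dir}]
The equality follows from \eqref{tau}, since the mean value of $(\theta\cdot\xi)^2$ on $\Sph^n$ is $1/N$.

For the inequality we need three properties of $p=rG'/G$. With $z=r^2/R^2$, they read
\begin{equation}\label{p}
0\le p\le1,\qquad rp'\le-2(1-p),\qquad 1-z\le p\qquad\text{in }(0,R].
\end{equation}
The indicial exponents of \eqref{ode} at the origin are $1$ and $-n$. Hence $u=G/r$ agrees on $[0,R]$ with an entire function of $r^2$, and it does not vanish on $[0,R]$. So $w=1-p=-ru'/u$ is an analytic function of $r^2$ in a neighborhood of $[0,R^2]$, with $w(0)=0$ and $w(R)=1$. Equation \eqref{ode} becomes
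\[
rw'+Nw=(\tau-1)r^2+r^2w+w^2 .
\]
The coefficients of the Taylor series $w=\sum_{k\ge1}w_kr^{2k}$ therefore satisfy
\[
(N+2)w_1=\tau-1,\qquad(N+2k)w_k=w_{k-1}+\sum_{j=1}^{k-1}w_jw_{k-j}\quad(k\ge2).
\]
Since $B_R$ is convex, $\tau=\mu_1(B_R)\ge1$ (see \cite{AN,BCHT}), so all the $w_k$ are nonnegative. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence is singular at the positive end of its interval of convergence. Thus our series represents $w$ on all of $[0,R]$, and $w/r^2$ is nonnegative and nondecreasing. This gives $rw'\ge2w$ and $0\le w\le z$, which is \eqref{p}.

In $(0,R)$ we have $\alpha=u^2p^2$, $\beta=u^2(1-z)$ and $ru'=-(1-p)u$. From \eqref{p} we deduce
\begin{equation}\label{signs}
\begin{aligned}
\tfrac r2\alpha'&=u^2p\,\big(rp'-p(1-p)\big)\le-u^2p(1-p)(2+p)\le0,\\
\tfrac r2\beta'&=-u^2\big((1-p)(1-z)+z\big)\le0,\\
\tfrac r2\alpha'+\beta-\alpha&\le-u^2p(1-p)(2+p)+u^2p(1-p)\le0,\\
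\tfrac r2\beta'+\alpha-\beta&=-u^2(1-p)(2-z+p)\le0 .
\end{aligned}
\end{equation}

After a rotation, $a=|a|e_1$. The left-hand side of \eqref{dir} is a quadratic form in $\xi$. It is diagonal, by symmetry under the reflections $x_j\mapsto-x_j$ with $j\ge2$. So it suffices to treat $\xi=e_1,\dots,e_N$. In $B_R\setminus\{0\}$ we have, for $j\ge2$,
\begin{align*}
\frac{\partial Q_{e_1}}{\partial x_1}&=\frac{2x_1}{r^2}\Big[\theta_1^2\,\tfrac r2\alpha'+(1-\theta_1^2)\big(\tfrac r2\beta'+\alpha-\beta\big)\Big],\\
\frac{\partial Q_{e_j}}{\partial x_1}&=\frac{2x_1}{r^2}\Big[\theta_j^2\big(\tfrac r2\alpha'+\beta-\alpha\big)+(1-\theta_j^2)\,\tfrac r2\beta'\Big].
\end{align*}
By \eqref{signs}, each of the nonnegative functions $Q_{e_i}\chi_{B_R}$, $1\le i\le N$, is a nonincreasing function of $|x_1|$ when the other variables are fixed. Its superlevel sets thus meet the lines parallel to $e_1$ in symmetric intervals. Translating a symmetric interval does not increase its one-dimensional Gaussian measure, so \eqref{dir} follows from the layer cake formula and Fubini's theorem.
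\end{proof}

Now let $a$ be given by \eqref{center}, and consider the quadratic forms
\[
M(\xi)=\int_\Omega\big(F(x-a)\cdot\xi\big)^2d\gamma_N,\qquad K(\xi)=\int_\Omega\big|D\big(F(x-a)\cdot\xi\big)\big|^2d\gamma_N .
\]
For $\xi\ne0$ both integrands are positive almost everywhere, so $M$ and $K$ are positive definite. Let $\xi_1,\dots,\xi_N$ be an orthonormal basis which diagonalizes $K$, and put $M_i=M(\xi_i)$, $K_i=K(\xi_i)$. Then $\sum_iM_i=T$. By \eqref{minmax}, $\mu_k(\Omega)$ does not exceed the $k$-th eigenvalue of $K$ relative to $M$. Using also the Cauchy--Schwarz inequality, we get
\begin{equation}\label{ritz}
\sum_{k=1}^N\frac1{\mu_k(\Omega)}\ge\mathrm{tr}(K^{-1}M)=\sum_{i=1}^N\frac{M_i}{K_i}\ge\frac{T^2}{\sum_iM_iK_i}.
\end{equation}
By \eqref{energy}, the sign of $Q_\xi$ and Theorem \ref{t-dir},
\[
K_i\le\Big(\tau-\frac n{R^2}\Big)\frac{T_0}N+\frac{T-M_i}{R^2}-\varepsilon_i,\qquad\varepsilon_i=\int_{\Omega\sd B_R(a)}|Q_{\xi_i}(x-a)|\,d\gamma_N .
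\]
We multiply by $M_i$ and sum. Since $\sum_iM_i^2=T^2/N+\sum_i(M_i-T/N)^2$, the result is
\begin{equation}\label{MK}
\sum_{i=1}^NM_iK_i\le\frac{\tau T^2}N-\mathcal E,
\end{equation}
where
\[
\mathcal E=\Big(\tau-\frac n{R^2}\Big)\frac{T(T-T_0)}N+\frac1{R^2}\sum_{i=1}^N\Big(M_i-\frac TN\Big)^2+\sum_{i=1}^NM_i\varepsilon_i .
\]

Let us bound $\mathcal E$ from below. The function $G(R)^2-G^2$ is nonnegative and vanishes for $r\ge R$, and $\gamma_N(\Omega)=\gamma_N(B_R)$. Hence, by Lemma \ref{l-ball}(i), \eqref{anderson} and \eqref{dlow},
\[
T-T_0\ge\int_0^R\big(G(R)^2-G^2\big)\delta_a'\,dr=\int_0^R(G^2)'\delta_a\,dr\ge c\,\gamma_N\big(B_R(a)\sd B_R\big)^2 .
\]
In particular $T_0\le T\le G(R)^2$, and the three terms of $\mathcal E$ are nonnegative. By \eqref{p} the function $G/r$ is nonincreasing, so $|\beta(r)|\ge c\min\{1,|r-R|\}$. Since $\sum_i|Q_{\xi_i}|=\alpha+n|\beta|$, inequality \eqref{shell} gives
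\[
\sum_{i=1}^N\varepsilon_i\ge c\,\gamma_N\big(\Omega\sd B_R(a)\big)^2 .
\]
If $M_i\ge T/(2N)$ for every $i$, the third term of $\mathcal E$ is therefore at least $c\,\gamma_N(\Omega\sd B_R(a))^2$. If not, the second term is at least $T_0^2/(2NR)^2$. In both cases \eqref{triangle} shows that $\mathcal E\ge c\,\gamma_N(\Omega\sd B_R)^2$. From \eqref{ritz} and \eqref{MK} we conclude that
\[
\sum_{k=1}^N\frac1{\mu_k(\Omega)}\ge\frac N\tau\Big(1+\frac{N\mathcal E}{\tau T^2}\Big)\ge\frac N\tau+c\,\gamma_N(\Omega\sd B_R)^2 .
\]
In view of Lemma \ref{l-ball}(ii), this is \eqref{ab}.

We end by checking that the exponent $2$ is optimal. For small $|t|$ let $\Omega_t=B_{R_t}(te_1)$, with $R_t$ determined by $\gamma_N(\Omega_t)=\gamma_N(B_R)$. By the implicit function theorem $R_t$ is analytic in $t$. It is also even, so $R_t=R+O(t^2)$ and $\gamma_N(\Omega_t\sd B_R)\ge c|t|$. The change of variables $x=te_1+(R_t/R)y$ turns \eqref{problem} into an analytic family of eigenvalue problems on $B_R$, in which both quadratic forms carry a weight
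\[
\big(1-ty_1+O(t^2)\big)\,d\gamma_N(y).
\]
At $t=0$ the eigenspace of $\tau$ is spanned by the components $F_1,\dots,F_N$ of $F$. By analytic perturbation theory (see \cite[Chapter VII]{K}), the $N$ eigenvalues issuing from $\tau$ can be arranged in analytic branches, whose derivatives at $t=0$ are the eigenvalues of the matrix
\[
-\frac N{T_0}\int_{B_R}\big(DF_i\cdot DF_j-\tau F_iF_j\big)\,y_1\,d\gamma_N(y),\qquad1\le i,j\le N .
\]
The integrands are odd, so this matrix is zero. Therefore $\mu_k(\Omega_t)=\tau+O(t^2)$ for $k=1,\dots,N$, and neither \eqref{qsw} nor \eqref{ab} can hold with an exponent smaller than $2$. \qed

\end{document}
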